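\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\esabbr}{\textsc{es}}
\newcommand{\es}{\mathsf{ES}}
\newcommand{\ces}{\mathsf{cES}}
\newcommand{\WDom}{\mathsf{wDom}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\ir}{\mathit{ir}}
\newcommand{\id}{\mathit{id}}
\newcommand{\down}[1]{{\downarrow}{#1}}
\newcommand{\ic}{\leftrightarrow}
\newcommand{\conn}[1]{\stackrel{#1}{\frown}}

\title{A Short Proof of the Duality between Weak Prime Domains and Connected Event Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldan, Corradini and Gadducci extended the duality between prime event
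structures and prime algebraic domains to systems in which an event can have
several compatible causes. Their main theorem is a coreflection between general
event structures and weak prime domains, which becomes an equivalence on
connected event structures. We give a short, self-contained proof. It rests on
two observations. A morphism into a domain of configurations labels each
irreducible with at most one event, and the labels detect interchangeability.
Conversely, an element of a weak prime domain can be recovered from its set of
events by a single join. The adjunction then follows from one universal
property, with no need for chains of covers, a decomposition theorem or
naturality computations. Two definitions in the arXiv version of the original
paper need a small correction for the theorem to hold. We give counterexamples,
and show that the proof also yields what remains true without the corrections.
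\end{abstract}

\begin{IEEEkeywords}
Event structures, domains, irreducibles, coreflections.
\end{IEEEkeywords}

\section{Introduction}

A concurrent computation can be described by its events, or by the partial
order of the states that it can reach. When each event has a unique causal
history the two descriptions are equivalent: the states form a prime algebraic
domain, and the events are its complete primes~\cite{NPW,Win87}.

Uniqueness of histories is lost in formalisms whose steps can fuse parts of the
state. The basic example, taken from~\cite{BCGx}, has two independent events $a$
and $b$, either of which enables a third event $c$. Its configurations are shown
in Fig.~\ref{fi:running}. The two histories of $c$, namely $\{a,c\}$ and
$\{b,c\}$, are irreducible but not prime. To recover $c$ from the order, one has
to recognise that they end with the same event.

\begin{figure}[h]
\centering
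\begin{tikzpicture}[x=22mm,y=9mm,font=\small]
  \node (o) at (0,0) {$\emptyset$};
  \node[draw] (a) at (-1,1) {$\{\underline{a}\}$};
  \node[draw] (b) at (1,1) {$\{\underline{b}\}$};
  \node[draw] (ac) at (-1,2) {$\{a,\underline{c}\}$};
  \node (ab) at (0,2) {$\{a,b\}$};
  \node[draw] (bc) at (1,2) {$\{b,\underline{c}\}$};
  \node (t) at (0,3) {$\{a,b,c\}$};
  \draw (o)--(a) (o)--(b) (a)--(ac) (a)--(ab) (b)--(ab) (b)--(bc)
        (ac)--(t) (ab)--(t) (bc)--(t);
\end{tikzpicture}
\caption{A domain of configurations. Irreducibles are boxed and their labels are
underlined.}
\label{fi:running}
\end{figure}

Baldan, Corradini and Gadducci~\cite{BCG17,BCGx,BCG21} do this with a relation
of \emph{interchangeability} on irreducibles. In their \emph{weak prime domains},
irreducibles are prime up to this relation. Their main theorem says that the
functor $\Dom$, which sends an event structure to its configurations, takes
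values in weak prime domains and has a left adjoint $\Ev$ with invertible unit.
Moreover, the adjunction restricts to an equivalence between weak prime domains
and \emph{connected} event structures.

The proof in~\cite{BCGx} studies the irreducibles gained in a covering step,
then those gained along a chain of covers, and then the uniqueness of
decompositions into irreducibles. These tools are used to match compact elements
with finite configurations by a nested induction, to show that $\Ev$ sends
morphisms to morphisms, and to check naturality. A further induction gives
connectedness.

We keep the constructions and replace this development by two arguments. The
first concerns a morphism $f$ from an arbitrary domain to a domain of
configurations. Label an irreducible $i$, with predecessor $p(i)$, by the set
$f(i)\setminus f(p(i))$, which has at most one element. Interchangeable
irreducibles get the same label, and consistent irreducibles with the same
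non-empty label are interchangeable. For $f$ the identity, this shows that
configurations form a weak prime domain. For general $f$, it gives the universal
property of the unit.

The second argument inverts the unit. If $\eta(d)$ is the set of classes of
irreducibles below $d$, then the element corresponding to a configuration $C$,
finite or infinite, is
\[
  \bigsqcup\,\{\, i \text{ irreducible} \mid \eta(i)\subseteq C \,\}.
\]
Since the join takes all the histories that fit in $C$, there are no
representatives to choose or to exchange. Functoriality, naturality and the
connectedness of $\Ev(D)$ then follow formally. The only result that we import
is the construction of an adjunction from universal arrows.

Two definitions of~\cite{BCGx} have to be corrected, since the theorem is false
if they are read literally. Interchangeability must exclude a degenerate case,
and morphisms should not have to preserve the enabling of an event by a
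configuration in conflict with it. Neither correction narrows the scope of the
result: every domain that is weak prime in the literal sense is covered, and we
prove the coreflection for the literal morphisms too. All our comparisons are
with the extended arXiv version~\cite{BCGx}. We have not been able to check the
text of the journal version~\cite{BCG21}. To our recollection it has a
non-degeneracy clause like the one used here, and we claim no priority for the
corrections.

Section~\ref{se:background} fixes the terminology on event structures and
domains. Section~\ref{se:duality} contains the whole proof.
Section~\ref{se:related} compares our definitions with those of~\cite{BCGx} and
gives the counterexamples. Section~\ref{se:conc} discusses where the ideas come
from.

\section{Background: Event Structures and Domains}
\label{se:background}

The notions in this section are those of~\cite{Win87,BCGx}, except for one
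proviso in Definition~\ref{de:es-mor}.

\subsection{Event Structures}

\begin{definition}[event structure, configuration]
An \emph{event structure} ({\esabbr}) is a set $E$ with a binary \emph{conflict}
relation $\#$ and an \emph{enabling} relation $X\vdash e$ between finite subsets
and elements of $E$, which is preserved when $X$ is enlarged.

A set $C\subseteq E$ is \emph{consistent} if no $e,e'\in C$ satisfy $e\#e'$. A
sequence $e_1,\dots,e_n$ \emph{secures} $e_n$ if
$\{e_1,\dots,e_{k-1}\}\vdash e_k$ for all $k\le n$. A \emph{configuration} is a
consistent set $C$ each of whose events is secured by a sequence in $C$.

An {\esabbr} is \emph{live} if $\#$ is irreflexive and any two events, possibly
equal, that are not in conflict belong to a common configuration.
\end{definition}

As in~\cite{BCGx}, all event structures are required to be live. If a
configuration $C$ enables $e$ and $C\cup\{e\}$ is consistent, then $C\cup\{e\}$
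is a configuration: concatenate securing sequences for the events of $C$ and
append $e$.

\begin{definition}[connected event structure]
A configuration $C$ is a \emph{minimal enabling} of $e$ if $C\vdash e$, the set
$C\cup\{e\}$ is consistent, and no smaller configuration enables $e$. For minimal
enablings $C,C'$ of $e$, write $C\conn{e}C'$ if $C\cup C'\cup\{e\}$ is
consistent. An {\esabbr} is \emph{connected} if, for each $e$, any two minimal
enablings of $e$ are joined by a finite $\conn{e}$-path.
\end{definition}

For a partial function $g$, we write $g(X)$ for the set of values that $g$ takes
on $X$.

\begin{definition}[category of event structures]
\label{de:es-mor}
A \emph{morphism} $g:E_1\to E_2$ is a partial function such that, whenever $g(e)$
and $g(e')$ are defined,
\begin{itemize}
\item[(E1)] if $\neg(e\#e')$ then $\neg(g(e)\#g(e'))$;
\item[(E2)] if $\neg(e\#e')$ and $g(e)=g(e')$ then $e=e'$;
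\item[(E3)] if $C$ is a configuration, $C\vdash e$ and $C\cup\{e\}$ is
  consistent, then $g(C)\vdash g(e)$.
\end{itemize}
The resulting category is $\es$, and $\ces$ is its full subcategory of connected
{\esabbr}.
\end{definition}

The consistency proviso in (E3) is absent from~\cite{BCGx}. The category without
it is treated in Section~\ref{ss:strict}.

\subsection{Domains}

In a partial order $(D,\sqsubseteq)$, a subset is \emph{consistent} if it has an
upper bound, and \emph{pairwise consistent} if any two of its elements have one.
We put $\down{d}=\{x\mid x\sqsubseteq d\}$, and write $d\preceq d'$ if
$d\sqsubseteq d'$ and nothing lies strictly between them. An element is
\emph{compact} if, whenever it is below the join of a directed set, it is below
a member of that set.

\begin{definition}[domain]
A \emph{domain} is a partial order in which every pairwise consistent subset has
a join, every element is the join of the compact elements below it, and
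$\down{d}$ is finite for compact $d$.
\end{definition}

Any two elements of a domain have a meet, namely the join of their common lower
bounds.

\begin{definition}[domain morphism]
A \emph{morphism} of domains is a function $f$ such that
\begin{itemize}
\item[(D1)] $d\preceq d'$ implies $f(d)\preceq f(d')$;
\item[(D2)] $f(\bigsqcup X)=\bigsqcup f(X)$ for consistent $X$;
\item[(D3)] $f(d\sqcap d')=f(d)\sqcap f(d')$ whenever $d,d'$ are consistent and
  $d\sqcap d'\preceq d$.
\end{itemize}
\end{definition}

Morphisms are monotone by (D2), and every order isomorphism is a morphism.

\section{The Duality through Labelled Irreducibles}
\label{se:duality}

After introducing weak prime domains, we pass from event structures to domains
and back, and then relate the two categories.

\subsection{Irreducibles and Weak Prime Domains}

An element $i$ of a domain $D$ is \emph{irreducible} if $i=\bigsqcup X$ implies
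$i\in X$. Let $\ir(D)$ be the set of irreducibles and
$\ir(d)=\ir(D)\cap\down{d}$. For any $d$, let $p(d)$ be the join of the elements
strictly below $d$.

\begin{lemma}[irreducibles]
\label{le:irr}
Let $D$ be a domain and $i,d,d'\in D$.
\begin{enumerate}
\item $i$ is irreducible iff $p(i)\neq i$. In this case $i$ is compact.
\item If $d\not\sqsubseteq d'$, then some $i\in\ir(d)$ satisfies
  $i\not\sqsubseteq d'$ and $p(i)\sqsubseteq d'$.
\item $d=\bigsqcup\ir(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $i$ is a join of strictly smaller elements iff $p(i)=i$. An
irreducible is a join of compact elements, so it is one of them.

(2) Some compact $c\sqsubseteq d$ is not below $d'$. In the finite set
$\down{c}$, choose $i$ minimal with $i\not\sqsubseteq d'$. Then
$p(i)\sqsubseteq d'$, so $p(i)\neq i$.

(3) Otherwise (2), with $d'=\bigsqcup\ir(d)$, gives a contradiction.
\end{proof}

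Thus, for $i$ irreducible, $\down{i}$ is finite and $p(i)$ is the greatest
element strictly below $i$. In particular $p(i)\preceq i$ and
$\ir(p(i))=\ir(i)\setminus\{i\}$.

\begin{definition}[interchangeability]
\label{de:inter}
Irreducibles $i,j$ are \emph{interchangeable}, written $i\ic j$, if they are
consistent and
\[
  i\sqcup p(j)\;=\;p(i)\sqcup j\;\neq\;p(i)\sqcup p(j).
\]
This relation is reflexive and symmetric. Its transitive closure is $\ic^*$, and
$[i]$ is the $\ic^*$-class of $i$.
\end{definition}

The equation expresses the relation of~\cite{BCGx}. The inequality is the
correction discussed in Section~\ref{ss:literal}.

\begin{definition}[weak prime domain]
\label{de:wp}
A domain is \emph{weak prime} if the following hold for all irreducibles
$i,j,i',j'$.
\begin{itemize}
\item[(W1)] If $i\sqsubseteq\bigsqcup X$ with $X$ pairwise consistent, then
  $i\ic k$ for some $x\in X$ and $k\in\ir(x)$.
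\item[(W2)] If $i\ic^*j$ and $p(i),p(j)$ are consistent, then $i\ic j$.
\item[(W3)] If $i\ic^*i'$, $j\ic^*j'$ and the pairs $\{i',j'\}$, $\{p(i),j\}$,
  $\{i,p(j)\}$ are consistent, then so is $\{i,j\}$.
\end{itemize}
Weak prime domains and domain morphisms form the category $\WDom$.
\end{definition}

In~\cite{BCGx}, (W2) and (W3) define \emph{interchangeable domains}, and an
irreducible $i$ satisfying (W1) is a \emph{weak prime}. The requirement there is
that each element be the join of the weak primes below it. By
Lemma~\ref{le:irr}(3) and the definition of irreducibility, this says exactly
that all irreducibles are weak primes.

\subsection{From Event Structures to Domains}

Let $\Dom(E)$ be the set of configurations of $E$, ordered by inclusion. For a
morphism $g$, let $\Dom(g)(C)=g(C)$.

\begin{lemma}[the domain of configurations]
\label{le:conf}
$\Dom(E)$ is a domain in which joins are unions, and $C\preceq C'$ iff
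$C\subseteq C'$ and $|C'\setminus C|\le1$. For every {\esabbr} morphism $g$, the
map $\Dom(g)$ is a domain morphism.
\end{lemma}

\begin{proof}
Since conflict is binary, the union of a pairwise consistent family of
configurations is a configuration. The terms of a securing sequence in $C$ form
a configuration, so $C$ is the directed union of its finite subconfigurations.
Hence the compact elements are the finite configurations and $\Dom(E)$ is a
domain. If $C\subsetneq C'$, take a sequence in $C'$ securing an event outside
$C$, and let $e$ be its first term outside $C$. Then $C\cup\{e\}$ is a
configuration, which gives the description of $\preceq$.

The set $g(C)$ is consistent by (E1). By (E3), a securing sequence in $C$ is
mapped to a securing sequence, once the terms where $g$ is undefined are
dropped. So $g(C)$ is a configuration, and (D1) and (D2) are clear. For (D3), let
$C,C'$ be consistent with $C\sqcap C'\preceq C$. The set $C\cap C'$ lies between
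$C\sqcap C'$ and $C$, so it equals one of them. It is therefore a configuration,
and hence the meet. By (E2), $g$ is injective on $C\cup C'$, so
$g(C)\cap g(C')=g(C\cap C')$. This is a configuration, and hence the meet of
$g(C)$ and $g(C')$.
\end{proof}

Let $D$ be any domain and $f:D\to\Dom(E)$ a morphism. The \emph{label} of
$i\in\ir(D)$ under $f$ is
\[
  \lambda_f(i)=f(i)\setminus f(p(i)).
\]
By (D1) it contains at most one event. The next lemma is the first of our two
main steps.

\begin{lemma}[labels]
\label{le:labels}
For all $d\in D$ and $i,j\in\ir(D)$:
\begin{enumerate}
\item $f(d)=\bigcup_{k\in\ir(d)}\lambda_f(k)$;
\item if $\lambda_f(i)=\{e\}$ then $f(p(i))\vdash e$;
\item if $i\ic j$ then $\lambda_f(i)=\lambda_f(j)$;
\item if $i,j$ are consistent and $\lambda_f(i)=\lambda_f(j)\neq\emptyset$, then
  $i\ic j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{le:irr}(3) and (D2), $f(d)=\bigcup_{k\in\ir(d)}f(k)$. Given
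$e\in f(d)$, choose $k\in\ir(d)$ minimal with $e\in f(k)$. The same formula, for
$p(k)$ in place of $d$, shows that $e\notin f(p(k))$.

(2) Secure $e$ in $f(i)$. The terms before the first occurrence of $e$ enable
$e$ and lie in $f(p(i))$, which is finite by (1).

For the other two items, we claim that if $i,d$ are consistent,
$p(i)\sqsubseteq d$ and $i\not\sqsubseteq d$, then
\begin{equation}
\label{eq:transport}
  \lambda_f(i)=f(i\sqcup d)\setminus f(d).
\end{equation}
By (D2), $f(i\sqcup d)=\lambda_f(i)\cup f(d)$, so it suffices to show that this
union is disjoint. As $i\sqcap d=p(i)\preceq i$, (D3) gives
$f(i)\sqcap f(d)=f(p(i))$. An event in $\lambda_f(i)\cap f(d)$ would force
$f(i)\subseteq f(d)$, hence $f(i)=f(p(i))$ and $\lambda_f(i)=\emptyset$, which is
absurd.

(3) For $d=p(i)\sqcup p(j)$ we have $i\sqcup d=j\sqcup d\neq d$.
Apply~\eqref{eq:transport} to $i$ and to $j$.

(4) Let $\{e\}$ be the common label and $d=p(i)\sqcup j$. Then
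$e\in\lambda_f(i)\cap f(d)$, so \eqref{eq:transport} fails and we must have
$i\sqsubseteq d$. Thus $p(i)\sqcup j=i\sqcup j$, and symmetrically
$i\sqcup p(j)=i\sqcup j$. This element differs from $p(i)\sqcup p(j)$, whose
image $f(p(i))\cup f(p(j))$ does not contain $e$.
\end{proof}

Now let $f$ be the identity of $\Dom(E)$. For an irreducible configuration $I$,
the set $I\setminus p(I)$ consists of one event $\ell(I)$, which we also call its
label. Lemma~\ref{le:labels} becomes:
\begin{itemize}
\item[(L1)] each event of a configuration $C$ is the label of some irreducible
  $I\subseteq C$;
\item[(L2)] $p(I)\vdash\ell(I)$;
\item[(L3)] $I\ic J$ iff $I,J$ are consistent and $\ell(I)=\ell(J)$.
\end{itemize}
In particular, $\ell$ is constant on $\ic^*$-classes.

\begin{proposition}[configurations form a weak prime domain]
\label{pr:functor}
$\Dom$ is a functor from $\es$ to $\WDom$.
\end{proposition}

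\begin{proof}
Direct images respect identities and composition, so by Lemma~\ref{le:conf} only
(W1)--(W3) remain.

(W1) If $I\subseteq\bigcup X$, then $\ell(I)\in C$ for some $C\in X$. By (L1),
some irreducible $K\subseteq C$ has this label. Both $I$ and $K$ lie in
$\bigcup X$, so $I\ic K$ by (L3).

(W2) Here $I$ and $J$ have the same label $e$. Two events of $I\cup J$ both lie
in $p(I)\cup p(J)$, unless one of them is $e$, in which case both lie in $I$ or
both in $J$. So $I\cup J$ is consistent and (L3) applies.

(W3) Two events of $I\cup J$ both lie in $p(I)\cup J$ or both in $I\cup p(J)$,
unless they are $\ell(I)$ and $\ell(J)$, which lie in $I'\cup J'$. So $I\cup J$ is
consistent.
\end{proof}

Labels also give a direct description of connectedness.

\begin{lemma}[enablings and labels]
\label{le:conn}
Let $E$ be an {\esabbr} and $e\in E$.
\begin{enumerate}
\item If a configuration $C$ enables $e$ and $C\cup\{e\}$ is consistent, then
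  $p(I)\subseteq C$ for some irreducible $I$ with label $e$.
\item The minimal enablings of $e$ are the sets $p(I)$ with $\ell(I)=e$.
\item $E$ is connected iff $\ell(I)=\ell(J)$ always implies $I\ic^*J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (L1) to the configuration $C\cup\{e\}$.

(2) A minimal enabling has this form by (1) and (L2). Conversely, let
$\ell(I)=e$. Then $p(I)\vdash e$, and $p(I)\cup\{e\}=I$ is consistent. If a
configuration $C\subseteq p(I)$ enables $e$, then $C\cup\{e\}$ is a configuration
included in $I$ but not in $p(I)$. So it equals $I$, and $C=p(I)$.

(3) For $I,J$ with label $e$, (L3) says that $p(I)\conn{e}p(J)$ iff $I\ic J$. Now
use (2).
\end{proof}

\subsection{From Domains to Event Structures}

Fix a weak prime domain $D$. For $d\in D$, put
\[
  \eta(d)=\{\,[i]\mid i\in\ir(d)\,\}.
\]
The map $\eta$ is monotone, and $\eta(i)=\eta(p(i))\cup\{[i]\}$ for $i$
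irreducible.

\begin{definition}[event structure of a domain~\cite{BCGx}]
\label{de:ev}
The events of $\Ev(D)$ are the classes $[i]$ with $i\in\ir(D)$. Moreover,
\begin{itemize}
\item $e\#e'$ if no $i\in e$ is consistent with any $i'\in e'$;
\item for finite $X$, $X\vdash e$ if $\eta(p(i))\subseteq X$ for some $i\in e$.
\end{itemize}
\end{definition}

In~\cite{BCGx}, $e\#e'$ means that no compact $d$ has $e,e'\in\eta(d)$. This is
the same condition, since the join of two consistent irreducibles is compact.

Each of (W1), (W2) and (W3) will now be used exactly once.

\begin{lemma}[classes below an element]
\label{le:eta}
\leavevmode
\begin{enumerate}
\item $\eta(\bigsqcup X)=\bigcup_{x\in X}\eta(x)$ for pairwise consistent $X$.
\item If $i\in\ir(D)$, $p(i)\sqsubseteq d$ and $[i]\in\eta(d)$, then
  $i\sqsubseteq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One inclusion is monotonicity and the other follows from (W1).

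(2) Take $j\in\ir(d)$ with $i\ic^*j$. Both $p(i)$ and $p(j)$ are below $d$, so
$i\ic j$ by (W2). Hence $i\sqsubseteq i\sqcup p(j)=p(i)\sqcup j\sqsubseteq d$.
\end{proof}

We come to the second main step.

\begin{proposition}[representation]
\label{pr:repr}
$\Ev(D)$ is a live {\esabbr}, and $\eta:D\to\Dom(\Ev(D))$ is an order
isomorphism.
\end{proposition}

\begin{proof}
\emph{Each $\eta(d)$ is a configuration.} It is consistent by the definition of
$\#$. Given $i\in\ir(d)$, list $\ir(i)$ as $i_1,\dots,i_n=i$, with smaller
elements first. Then $\eta(p(i_k))\subseteq\{[i_1],\dots,[i_{k-1}]\}$ for each
$k$, so $[i_1],\dots,[i_n]$ secures $[i]$ in $\eta(d)$.

Liveness follows. Conflict is irreflexive, and events that are not in conflict
have consistent representatives $i,i'$, so both lie in $\eta(i\sqcup i')$.

\emph{$\eta$ reflects the order.} If $d\not\sqsubseteq d'$, take $i$ as in
Lemma~\ref{le:irr}(2). Then $[i]\in\eta(d)$, while $[i]\notin\eta(d')$ by
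Lemma~\ref{le:eta}(2).

\emph{$\eta$ is onto.} Given a configuration $C$, let
\[
  X=\{\,i\in\ir(D)\mid\eta(i)\subseteq C\,\}.
\]
This set is downward closed in $\ir(D)$. We show that any $i,j\in X$ are
consistent, by induction on $|\down{i}|+|\down{j}|$. The elements of $\ir(p(i))$
are bounded by $i$, and each is consistent with $j$ by the inductive hypothesis.
So $\ir(p(i))\cup\{j\}$ is pairwise consistent, and its join bounds $p(i)$ and
$j$. Symmetrically, $i$ and $p(j)$ are consistent. The events $[i]$ and $[j]$ lie
in $C$, so they have consistent representatives. By (W3), $i$ and $j$ are
consistent.

Thus $d=\bigsqcup X$ exists, and $\eta(d)\subseteq C$ by Lemma~\ref{le:eta}(1).
Conversely, each $e\in C$ is enabled by a subset of $C$, so
$\eta(p(i))\subseteq C$ for some $i\in e$. Then $i\in X$, and hence
$e\in\eta(d)$.
\end{proof}

\subsection{Relating the Two Categories}

We now write $\eta_D$ for the isomorphism of Proposition~\ref{pr:repr}. Its
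universal property comes from Lemma~\ref{le:labels}.

\begin{proposition}[universal property]
\label{pr:univ}
Let $D$ be a weak prime domain, $E$ an {\esabbr} and $f:D\to\Dom(E)$ a morphism.
There is a unique morphism $g:\Ev(D)\to E$ with $\Dom(g)\circ\eta_D=f$. It is
given by
\begin{equation}
\label{eq:g}
  g(\{[i]\})=\lambda_f(i).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:labels}(3), formula~\eqref{eq:g} defines a partial function $g$,
undefined where the label is empty. By Lemma~\ref{le:labels}(1),
$g(\eta_D(d))=f(d)$ for all $d$.

Let $g$ be defined at $e$ and $e'$. If $\neg(e\#e')$, take consistent
representatives $i,i'$. Then $g(e)$ and $g(e')$ lie in the configuration
$f(i\sqcup i')$, which proves (E1). If they are equal, then $i\ic i'$ by
Lemma~\ref{le:labels}(4), which proves (E2). Finally, let $X$ be any set with
$X\vdash e$, and take $i\in e$ with $\eta_D(p(i))\subseteq X$. Then
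$f(p(i))\subseteq g(X)$, so $g(X)\vdash g(e)$ by Lemma~\ref{le:labels}(2). This
proves (E3).

For uniqueness, let $h$ be a morphism with $\Dom(h)\circ\eta_D=f$. By
Lemma~\ref{le:eta}(2), $[i]\notin\eta_D(p(i))$, and by (E2), $h$ is injective on
$\eta_D(i)$. Hence
\[
  h(\{[i]\})=h(\eta_D(i))\setminus h(\eta_D(p(i)))=\lambda_f(i).\qedhere
\]
\end{proof}

We use the following standard fact~\cite[\S IV.1, Theorems~1 and~2]{Mac}. Let
$G:\mathsf{A}\to\mathsf{B}$ be a functor. Suppose that each object $B$ of
$\mathsf{B}$ comes with an object $FB$ and an arrow $\eta_B:B\to GFB$, such that
every arrow $B\to GA$ equals $Gg\circ\eta_B$ for a unique $g:FB\to A$. Then $F$
extends to a left adjoint of $G$ with unit $\eta$. Its action on $f:B\to B'$ is
determined by $GFf\circ\eta_B=\eta_{B'}\circ f$. The counit $\theta$ is
determined by $G\theta_A\circ\eta_{GA}=\id$, and satisfies
$\theta_{FB}\circ F\eta_B=\id$.

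\begin{theorem}[coreflection and equivalence]
\label{th:main}
The construction $\Ev$ extends to a left adjoint of $\Dom:\es\to\WDom$ with
invertible unit, so $\Ev\dashv\Dom$ is a coreflection. Every $\Ev(D)$ is
connected, and the counit is invertible exactly at the connected {\esabbr}. Hence
the adjunction restricts to an equivalence $\WDom\simeq\ces$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{pr:functor}, \ref{pr:repr}
and~\ref{pr:univ}. By~\eqref{eq:g} with $f=\id$, the counit
$\theta_E:\Ev(\Dom(E))\to E$ is the total map $[I]\mapsto\ell(I)$. It is onto by
liveness and (L1). By Lemma~\ref{le:conn}(3), it is injective iff $E$ is
connected. In particular, if $\theta_E$ is invertible then $E$ is connected.

Conversely, let $E$ be connected and write $\eta$ for $\eta_{\Dom(E)}$. Since
$\theta_E(\eta(C))=C$, the bijection $\theta_E^{-1}$ sends each configuration $C$
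to the configuration $\eta(C)$. So it satisfies (E1) by liveness, and (E2)
trivially. For $C$ and $e$ as in (E3), take $I$ from Lemma~\ref{le:conn}(1). Then
$\eta(p(I))\subseteq\eta(C)$, so $\eta(C)\vdash[I]=\theta_E^{-1}(e)$. Thus
$\theta_E$ is invertible.

Finally, $\theta_{\Ev(D)}\circ\Ev(\eta_D)=\id$ and $\eta_D$ is invertible.
Therefore $\theta_{\Ev(D)}$ is invertible, and $\Ev(D)$ is connected.
\end{proof}

\section{Related Formulations}
\label{se:related}

The proof is complete. This section shows why corrections are needed, and checks
that the functor $\Ev$ is the intended one. In the examples, enabling is the
least relation that contains the listed pairs and is closed under enlarging the
enabling set.

\subsection{Relation with the Original Interchangeability}
\label{ss:literal}

Write $i\ic_0j$ for the relation of~\cite{BCGx}. It holds when $i,j$ are
consistent and $\bigsqcup(X\cup\{i\})=\bigsqcup(X\cup\{j\})$ for every
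$X\subseteq\ir(D)$ such that $X\cup\{i\}$ and $X\cup\{j\}$ are consistent and
downward closed in $\ir(D)$. The least such $X$ is $\ir(p(i))\cup\ir(p(j))$, and
the equation for this set implies it for all the larger ones. So, as also noted
in~\cite{BCGx}, for consistent $i,j$,
\[
  i\ic_0j \quad\text{iff}\quad i\sqcup p(j)=p(i)\sqcup j .
\]
This is Definition~\ref{de:inter} without the inequality. With this relation,
$\Dom$ does not take values in weak prime domains.

\begin{example}[degenerate interchange]
Take events $x,y,a,b$, no conflict, and
\begin{gather*}
  \emptyset\vdash x,\qquad \{x\}\vdash a,\qquad \{a\}\vdash b,\\
  \emptyset\vdash y,\qquad \{y\}\vdash b,\qquad \{b\}\vdash a.
\end{gather*}
This {\esabbr} is live and connected. The configurations $I=\{x,a\}$,
$J=\{y,b,a\}$ and $K=\{x,a,b\}$ are irreducible, with $p(I)=\{x\}$,
$p(J)=\{y,b\}$ and $p(K)=I$. Each of $I\cup p(J)$, $p(I)\cup J$, $J\cup p(K)$ and
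$p(J)\cup K$ contains all four events, so $I\ic_0J\ic_0K$. As $p(I)$ and $p(K)$
are consistent, (W2) for $\ic_0$ would give $I\ic_0K$. But
$I\cup p(K)=I\neq K=p(I)\cup K$.
\end{example}

The correction only enlarges the class of weak prime domains.

\begin{proposition}[the original domains are covered]
If a domain $D$ satisfies (W1)--(W3) for $\ic_0$, then $\ic_0$ and $\ic$
coincide on $D$. So $D$ is weak prime, and both relations give the same $\Ev(D)$.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{le:eta} does not use the inequality, so the lemma holds
with classes and $\eta$ defined from $\ic_0$. Suppose that $i\ic_0j$ but not
$i\ic j$. Then $i\sqsubseteq p(i)\sqcup p(j)$, so by part~(1) the class $[i]=[j]$
lies in $\eta(p(i))$ or in $\eta(p(j))$. By part~(2), $i\sqsubseteq p(i)$ or
$j\sqsubseteq p(j)$, a contradiction.
\end{proof}

\subsection{Relation with the Original Morphisms}
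\label{ss:strict}

Call an {\esabbr} morphism \emph{strict} if it satisfies (E3) even when
$C\cup\{e\}$ is inconsistent. These are the morphisms of~\cite{BCGx}.

\begin{proposition}[strict morphisms]
The coreflection of Theorem~\ref{th:main} also holds for the category of
{\esabbr} and strict morphisms. It restricts to an equivalence between $\WDom$
and the connected {\esabbr} in which every configuration that enables an event
includes a minimal enabling of that event. No other {\esabbr} is strictly
isomorphic to any $\Ev(D)$.
\end{proposition}

\begin{proof}
The morphism $g$ in Proposition~\ref{pr:univ} was shown to preserve all
enablings. So $\eta_D$ is universal for strict morphisms too, and we get the same
left adjoint, unit and counit. As in any coreflection, $E$ is isomorphic to some
$\Ev(D)$ iff $\theta_E$ is invertible. This now means that $E$ is connected and
that $\eta(C)\vdash\theta_E^{-1}(e)$ whenever a configuration $C$ enables $e$.
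Since $\eta$ is an order isomorphism, the latter enabling holds iff
$p(I)\subseteq C$ for some $I$ with label $e$. Conclude by
Lemma~\ref{le:conn}(2).
\end{proof}

The extra condition does not follow from connectedness.

\begin{example}[an enabling that cannot be used]
Take events $a,b,e$, with conflict only between $b$ and $e$, and
\[
  \emptyset\vdash a,\quad \emptyset\vdash b,\quad
  \{a\}\vdash e,\quad \{b\}\vdash e.
\]
This {\esabbr} is live. It is connected, since each event has just one minimal
enabling, that of $e$ being $\{a\}$. But $\{b\}$ enables $e$ and does not include
$\{a\}$.
\end{example}

\subsection{Relation with the Original Functor}

For $f:D_1\to D_2$, formula~\eqref{eq:g} applied to $\eta_{D_2}\circ f$ gives
\[
  \Ev(f)(\{[i]\})=\eta_{D_2}(f(i))\setminus\eta_{D_2}(f(p(i))).
\]
In~\cite{BCGx} the image of $[i]$ is $[j]$, where
$j\in\ir(f(i))\setminus\ir(f(p(i)))$, and it is undefined if there is no such
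$j$. The two agree when $j$ is chosen minimal in this set: then
$p(j)\sqsubseteq f(p(i))$, so $[j]\notin\eta_{D_2}(f(p(i)))$ by
Lemma~\ref{le:eta}(2). An arbitrary choice of $j$ would be ambiguous. In
Fig.~\ref{fi:running}, the step from $\{a,c\}$ to $\{a,b,c\}$ adds both $\{b\}$
and $\{b,c\}$, and these have different labels.

\section{Conclusions and Related Work}
\label{se:conc}

The duality between weak prime domains and connected event structures follows
from one lemma on labels and one explicit inverse. The proof also isolates the
role of each axiom. By (W1) the unit turns joins into unions, by (W2) it reflects
the order, and by (W3) the join that defines its inverse exists.

The theorem is due to Baldan, Corradini and Gadducci~\cite{BCG17,BCGx,BCG21}, as
are the axioms, the construction $\Ev(D)$, and the unit and counit.
Lemma~\ref{le:irr} and Lemma~\ref{le:conf} collect standard facts, and the checks
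in Proposition~\ref{pr:functor} are close to theirs. They too use (W3) within an
induction to obtain consistency. The savings come from proving
Lemma~\ref{le:labels} for an arbitrary morphism, from joining all the admissible
irreducibles at once in Proposition~\ref{pr:repr}, and from deriving the
categorical statements from Proposition~\ref{pr:univ}. We have not treated their
results on graph rewriting or on non-binary conflict.

The ingredients have classical sources. Representing an element by the
irreducibles below it goes back to Birkhoff~\cite{Bir}, and for event structures
to~\cite{NPW}. Our formula for $\eta^{-1}$ is the usual one for the upper adjoint
of a join-preserving map. The configurations of a finite {\esabbr} without
conflict form an antimatroid. There, irreducibles and their labels are known as
paths and endpoints~\cite{KLS}, and the lattices that arise are the
join-distributive ones~\cite{Ede}.

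Winskel~\cite{Win80} and Droste~\cite{Dro} characterise the domains of general
event structures by axioms on covering intervals, and take classes of intervals
as events. Equation~\eqref{eq:transport} is an instance of their idea that
transposed intervals carry the same event. We do not use their representation
theorems. To do so one would first have to derive the interval axioms from weak
primality, which~\cite{BCGx} does by means of the duality itself. A different
account of events with several histories, based on event structures with an
equivalence, is developed by de Visme and Winskel~\cite{VW}.

\end{document}
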